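\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\title{On the minimal maximal number of automorphisms of curves in odd characteristic.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu(g,p)$ be the largest number of automorphisms of a curve of genus $g\geq 2$ in characteristic $p$. Accola and Maclachlan proved that $\mu(g,0)\geq 8(g+1)$, with equality for infinitely many $g$. In 2004, Oort asked whether a sharp polynomial lower bound also exists when $p>0$, and whether it depends on $p$. We answer these questions for all odd primes: $\mu(g,p)\geq 8g$ for every $g$, with equality for infinitely many $g$. In the genera that we construct, $y^2=x(x^{2g}-1)$ is the only curve with more than $8(g-1)$ automorphisms. In particular, $\mu(g,p)<\mu(g,0)$ for infinitely many $g$.
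\end{abstract}

\section{Introduction.}

\textit{Setting.} For $g\geq 2$, write $\mu(g,p)$ for the maximum of $|\Aut(X)|$, where $X$ runs over the curves of genus $g$ over an algebraically closed field of characteristic $p\geq 0$. In characteristic $0$, one has
$$8(g+1)\leq \mu(g,0)\leq 84(g-1).$$
The lower bound is due to Accola \cite{Ac} and Maclachlan \cite{Mac}, who also proved that it is attained infinitely often. For $p>0$, the upper bound has to be replaced by a quartic one (see \cite{St}), and much is known about groups whose order is at least quadratic in $g$ (see e.g. \cite{GK}). The lower bound is the subject of two questions of Oort (\cite{Oo}, Questions 9.3 and 9.5). Given $p$, is there a polynomial $M_p$ such that $\mu(g,p)\geq M_p(g)$ for all $g\geq 2$, with equality for infinitely many $g$? If so, is it the same for different primes?

\medskip
\textit{Motivation and outline of the paper.} We prove that, for every odd prime $p$, this polynomial exists and is given by
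$$M_p(g)=8g.$$
The precise statement is Theorem \ref{main}. To our knowledge, the answer was not known for any odd $p$. We do not treat $p=2$.

The lower bound comes from two classical hyperelliptic curves. The difficulty is to produce genera in which no larger group acts, since infinitely many types of wild actions have to be avoided at once. We use two properties of the ramification filtration. First, the ratio $(2g-2)/|G|$ can only decrease when one passes to a quotient of the action, so that a small quotient of $G$ may suffice to bound $|G|$. Second, the jumps of the filtration impose congruences on $g$ modulo $p$, modulo $p-1$, and modulo the tame ramification indices.

Section 2 contains these facts and the lower bound. In section 3, a sieve provides the genera with which we work. In section 4, we determine the possible Sylow subgroups and simple factors of a group of order greater than $8(g-1)$. Section 5 deals with covers $X\to X/G$ having at least three branch points, and section 6 with the remaining ones. We conclude in section 7.

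Several ideas come from earlier work. Giving $g-1$ a very large prime factor, and studying the action on a short orbit, is the classical method in characteristic $0$. The second half of the proof of Proposition \ref{ell} and the proof of Proposition \ref{tame} adapt arguments of \cite{Ac}, \cite{Mac} and Belolipetsky--Jones \cite{BJ}. The division into cases according to the branch locus goes back to Stichtenoth \cite{St}. Giulietti and Korchm\'aros \cite{GK} used the Sylow $2$-subgroups to restrict the simple factors of $G$ in even genus, and Lemma \ref{simple} follows their approach.

\medskip
\textit{Notation and preliminary remarks.} From now on, $p$ is a fixed odd prime and $k$ is an algebraically closed field of characteristic $p$. Curves are smooth, projective and connected over $k$. For a curve of genus $g$, we put $N:=2g-2$. The letter $\lambda$ denotes a prime, $v_2$ is the $2$-adic valuation, and $|G|_{p'}$ is the prime-to-$p$ part of $|G|$.

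A tame Galois cover of $\p^1$ with at most two branch points is cyclic. If it is not trivial, it has exactly two branch points and is totally ramified at both. The group of a tame Galois cover with three branch points, of indices $a,b,m$, is a quotient of
$$\Delta(a,b,m)=\langle x,y,z\mid x^a=y^b=z^m=xyz=1\rangle,$$
and the images of $x,y,z$ generate inertia groups (\cite{SGA}, XIII.2.12).

We use the following facts on a finite group $G$ (see \cite{Hu}).
\begin{enumerate}
\item[(G1)] If a Sylow $\lambda$-subgroup $\Lambda\neq 1$ is central in its normalizer, then $G$ has a quotient of order $\lambda$ (Burnside). This applies when $\Lambda$ is cyclic and $G$ centralizes a chief factor of order $\lambda$. Indeed, a non-trivial automorphism of $\Lambda$ of order prime to $\lambda$ is non-trivial on each non-trivial section of $\Lambda$.
\item[(G2)] A normal subgroup of $G$ which centralizes all the $2$-chief factors of $G$ that it contains, and which is solvable, has a normal $2$-complement.
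\item[(G3)] The index of a subgroup $I$ is the product of the numbers $[A:(I\cap A)B]$, where $A/B$ runs over the factors of a chief series. We call this number the \emph{contribution} of $A/B$. If $I$ has a normal Sylow $p$-subgroup $P$ with cyclic quotient, and if $A/B$ has order prime to $p$, then $(I\cap A)B/B$ is cyclic and is centralized by $P$.
\end{enumerate}
For the subgroups and Schur multipliers of the simple groups that occur, we refer to \cite{Hu} and \cite{At}.

\section{First results on ramification.}

Let $G$ be a finite group of automorphisms of a curve $X$ and let $I$ be the stabilizer of a point. Then $I=P\rtimes C$, where $P$ is a $p$-group and $C$ is cyclic of order $e_I$ prime to $p$. Let $I_i$ and $I^v$ be its lower and upper ramification groups. We put
$$n_I:=[G:I],\qquad s_I:=\sum_{i\geq 1}(|I_i|-1),\qquad \sigma_I:=\frac{s_I}{|I|}.$$
A \emph{jump} is an integer $i\geq 1$ such that $I_i\neq I_{i+1}$.

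\begin{lemma}\label{local}
\begin{enumerate}
\item If $i$ is a jump, then $e_I/\gcd(e_I,i)$ divides $|I_i/I_{i+1}|-1$.
\item The integer $s_I$ is divisible by $p-1$ and by $e_I$. If $P\neq 1$, it is prime to $p$.
\item Let $K$ be a normal subgroup of $G$ and let $\bar I$ be the image of $I$ in $G/K$, which acts on $X/K$. Then
$$\sigma_I=\int_0^\infty\Big(1-\frac{1}{|I^v|}\Big)\,dv\;\geq\;\sigma_{\bar I}.$$
\item Assume that $P\neq 1$ and that $C$ induces on $P$ a group of automorphisms of order $t$. Then $I^v=P$ for $0<v\leq 1/t$, and
$$\sigma_I\geq\frac1t\Big(1-\frac1p\Big),\qquad \sigma_I-\frac1{|I|}\geq\frac1t\Big(1-\frac2p\Big).$$
\end{enumerate}
\end{lemma}

\pf By \cite{Se} (Chap. IV, \S2), $I_i/I_{i+1}$ embeds in $k$, and $C$ acts on it through the $i$-th power of a faithful character. This gives the first point. The two divisibilities then follow from the identity $s_I=\sum_i i\,(|I_i|-|I_{i+1}|)$. This identity also shows that $-s_I$ is congruent modulo $p$ to the last jump, which is prime to $p$ by Artin--Schreier theory.

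The third point follows from the definition of the upper numbering and from its compatibility with quotients. In the last one, every jump is a multiple of $e_I/t$, so the first positive upper break is at least $1/t$. The inequalities follow, since $|I|\geq pt$. $\square$

\medskip
The Hurwitz formula shows that, for every subgroup $H$ of $G$, the greatest common divisor of the lengths of the $H$-orbits on $X$ divides $N$. If $X/G\simeq\p^1$ and there are $r$ branch points, it reads
\begin{equation}\label{RH}
N=(r-2)|G|+\sum_I n_I(s_I-1),\qquad
\kappa:=\frac{N}{|G|}=r-2+\sum_I\Big(\sigma_I-\frac1{|I|}\Big),
\end{equation}
with one inertia group $I$ for each branch point.

\begin{proposition}\label{lower}
For all $g\geq 2$, we have $\mu(g,p)\geq 8g$.
\end{proposition}

\pf If $p\nmid g$, the Wiman curve
$$W_g:\quad y^2=x(x^{2g}-1)$$
has genus $g$. It has the automorphisms $(x,y)\mapsto(\zeta^2x,\zeta y)$, where $\zeta^{4g}=1$, and $(x,y)\mapsto(1/x,\sqrt{-1}\,y/x^{g+1})$. So $|\Aut(W_g)|\geq 8g$.

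If $p\mid g$, the curve $y^2=x^{2g+2}-1$ has genus $g$. Its branch locus over the $x$-line is stable under a dihedral group of order $4g+4$, so it has at least $8g+8$ automorphisms. $\square$

\section{The choice of the genera.}

We put $c:=1$ if $p=3$, and $c:=2$ if $p\geq 5$.

\begin{defi}\label{adm}
An integer $g$ is \emph{admissible} if $N=2g-2$ satisfies the following conditions.
\begin{enumerate}
\item[(A1)] $N=2c\,\ell$, where $\ell$ is a prime, and $N\equiv -4 \pmod p$.
\item[(A2)] $N\equiv 10\pmod{16}$ if $p=3$, $\;N\equiv 28\pmod{64}$ if $p=5$, and $N\equiv 12\pmod{32}$ if $p\geq 7$.
\item[(A3)] $N\equiv 9\pmod{25}$, $\;N\equiv 1\pmod 7$, and $N\equiv 8$ modulo each of $9,11,13,17,19,23$. A congruence whose modulus is divisible by $p$ is omitted.
\item[(A4)] For $1\leq a\leq(\log N)^2$, no prime $\lambda\geq 5$ divides both $p^a-1$ and $N(N+2)(N+4)(N+8)$.
\item[(A5)] $N$ is not of the form $n\,(p^a(1+e/6)-2)$ with $n,a,e$ positive integers, $n\mid 24$ and $e\leq 12$.
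\end{enumerate}
\end{defi}

\begin{proposition}\label{sieve}
For large $x$, the number of admissible $g\leq x$ is $\gg_p x/(\log x)^4$.
\end{proposition}

\pf The congruences in (A1)--(A3) put $\ell$ in an invertible residue class modulo an integer $M$, whose prime factors are $p$ and the primes up to $23$. Write
$$F(\ell):=(c\ell+1)(c\ell+2)(c\ell+4)=\tfrac18(N+2)(N+4)(N+8).$$
By (A3), no prime $\lambda\neq p$ with $5\leq\lambda\leq 23$ divides $F(\ell)$. For $\lambda\nmid M$, the polynomial $F$ has three roots modulo $\lambda$, all non-zero.

Sifting the values $F(\ell)$ by the primes $\lambda\nmid M$ is thus a sieve problem of dimension $3$, with local densities $3/(\lambda-1)$. The Bombieri--Vinogradov theorem gives it a level of distribution $x^{1/3}$. By the fundamental lemma of the sieve (\cite{HR}, Thm. 2.5), there is $\delta>0$ such that, for $\gg x/(\log x)^4$ primes $\ell\leq (x-1)/c$ in our class, $F(\ell)$ has no prime factor $\lambda\leq x^\delta$ with $\lambda\nmid M$.

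We discard the primes $\ell\leq x^\delta$. If (A4) fails for one of the others, then $\ell F(\ell)$ has a prime factor $\lambda>x^\delta$ which divides $\prod_{a\leq(\log 2x)^2}(p^a-1)$. There are $O((\log x)^4)$ such $\lambda$, and each of them accounts for $O(x^{1-\delta})$ values of $\ell$. Finally, (A5) removes $O(\log x)$ values. $\square$

\medskip
The next lemma is read off from (A2), (A3) and (A4).

\begin{lemma}\label{gcd}
Let $g$ be admissible and $Q=p^a$, with $1\leq a\leq(\log N)^2$. Then the greatest common divisor of $Q-1$ with $N+2$, $N+4$ or $N+8$ divides the corresponding entry of the table below.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $N+2$ & $N+4$ & $N+8$\\
\hline
$p=3$ & $4$ & $2$ & $2$\\
\hline
$p=5$ & $2$ & $96$ & $4$\\
\hline
$p\geq 7$ & $2$ & $48$ & $4$\\
\hline
\end{tabular}
\end{center}
\end{lemma}

\section{Necessary conditions on a large group.}

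In sections 4, 5 and 6, $g$ is a sufficiently large admissible integer, $X$ is a curve of genus $g$, and $G:=\Aut(X)$ satisfies
$$|G|>8(g-1),\qquad\mbox{that is,}\qquad \kappa<1/4.$$
The words ``large'' and ``bounded'', and the symbol $o(1)$, refer to $g\to\infty$ with $p$ fixed. By \cite{St}, $|G|=O(g^4)$. Hence (A4) and Lemma \ref{gcd} apply to all the powers of $p$ up to $|G|^6$.

\begin{lemma}\label{types}
The curve $X/G$ is rational, and one of the following holds.
\begin{enumerate}
\item The cover $X\to X/G$ is tame, with indices $(2,2,2,3)$, or $(a,b,m)$ with $a\leq b\leq m$ and $b\leq 7$.
\item There are three branch points. One is wild, and the other two are tame with indices $(2,2)$ or $(2,3)$.
\item The cover is wild and has at most two branch points.
\end{enumerate}
\end{lemma}

\pf The Hurwitz formula expresses $\kappa$ as $2g_{X/G}-2$ plus one term for each branch point. This term is $1-1/|I|\geq 1/2$ at a tame point. At a wild point it is greater than $1$, as $s_I\geq p-1\geq 2$. The list follows from $0<\kappa<1/4$. $\square$

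\begin{lemma}\label{sylow}
\begin{enumerate}
\item A Sylow $p$-subgroup of $G$ fixes a point of $X$.
\item The inertia groups have order prime to $\ell$, and $\ell^2\nmid |G|$.
\item For every odd prime $\lambda\neq p$, the Sylow $\lambda$-subgroups are cyclic.
\item A Sylow $2$-subgroup has a cyclic subgroup of index dividing $2c$.
\end{enumerate}
\end{lemma}

\pf Each Sylow subgroup has an orbit whose length divides $N=2c\ell$, and a stabilizer of order prime to $p$ is cyclic. So it is enough to check that an automorphism of order $\ell$ has no fixed point. If it has $f$ fixed points and a quotient of genus $g'$, then $2c\ell=\ell(2g'-2)+f(\ell-1)$. Hence $f$ is bounded and divisible by $\ell$, and $f=0$. $\square$

\medskip
We denote by $\bar G$ the quotient of $G$ by its solvable radical, and by $\bar I$ the image in $\bar G$ of a subgroup $I$.

\begin{lemma}\label{simple}
If $G$ is not solvable, then $T\leq\bar G\leq\Aut(T)$, where $T$ is one of the following simple groups:
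\begin{enumerate}
\item $PSL_2(Q)$, $PSL_3(Q)$ or $PSU_3(Q)$, with $Q$ a power of $p$;
\item $PSL_2(q)$, with $q\geq 5$ a prime different from $p$;
\item $PSL_2(8)$ or $J_1$, with $p\geq 5$;
\item $A_7$ or $M_{11}$, with $p=3$.
\end{enumerate}
In particular, $T$ is the only non-abelian chief factor of $G$.
\end{lemma}

\pf By Lemma \ref{sylow}.4, $G$ has no section $(\Z/2\Z)^4$. So the socle $T$ of $\bar G$ is simple. Gorenstein and Harada \cite{GH} list the simple groups of sectional $2$-rank at most $4$. Those with no section $(\Z/2\Z)^4$ are $PSL_2(q)$, $PSL_3(q)$ and $PSU_3(q)$ for $q$ odd, the Ree groups ${}^2G_2(q)$, and $PSL_2(8)$, $Sz(8)$, $A_7$, $M_{11}$, $J_1$.

Lemma \ref{sylow}.4 excludes $Sz(8)$. When $p=3$, it also excludes $PSL_2(8)$, $J_1$ and ${}^2G_2(q)$, whose Sylow $2$-subgroups are $(\Z/2\Z)^3$. The other restrictions come from Lemma \ref{sylow}.3. All these groups have a solvable outer automorphism group. $\square$

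\begin{proposition}\label{ell}
The prime $\ell$ does not divide $|G|$. Consequently,
\begin{equation}\label{div}
\gcd_I\,(n_I)=\frac{|G|}{\operatorname{lcm}_I|I|}\quad\mbox{divides}\quad 2c.
\end{equation}
\end{proposition}

\pf Assume that $\ell$ divides the order of a chief factor $A/K$ of $G$.
\begin{enumerate}
\item \emph{This factor is abelian.}\\
Otherwise it is $T$. In case 1 of Lemma \ref{simple}, $\ell$ divides $Q^6-1$, which contradicts (A4). As $\ell$ is large, we get $T=PSL_2(q)$, with $q\neq p$ a prime and $q\geq\ell$.

Each $\bar I$ is a cyclic or dihedral subgroup of $PGL_2(q)$, of order at most $2(q+1)$. The integer $|\bar G|/\operatorname{lcm}|\bar I|$ divides $N$, and $N\leq 4q$. So $\operatorname{lcm}|\bar I|\gg q^2$, and two of the groups $\bar I$ are large. By Lemma \ref{types}, there are exactly two branch points.

Since $\bar G$ is not cyclic, one of the $\bar I$ is wild, and for this group $t\leq 2$ in Lemma \ref{local}.4. Then \eqref{RH} gives $\kappa\geq 1/3-o(1)$, a contradiction.

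\item \emph{The group $G$ has a normal subgroup $Z$ of order $\ell$.}\\
The group $A/K\simeq\Z/\ell\Z$ acts freely on $X/K$. So either $2g_{X/K}-2\geq\ell$, or $X/K$ has genus $1$ and $X\to X/K$ has at least $\ell$ branch points. In both cases $N\geq|K|\,\ell/2$, so $|K|\leq 8$. The Sylow $\ell$-subgroup $Z$ of $A$ is therefore normal in $A$, hence in $G$.

\item \emph{We study the action of $H:=G/Z$ on $Y:=X/Z$.}\\
The curve $Y$ has genus $c+1$, and $|H|>8c$. Let $\chi:H\to\F_\ell^*$ give the action of $H$ on $Z$. The centralizer of $Z$ is $Z\times H_0$, with $H_0\simeq\ker\chi$. The cover $X/H_0\to Y/\ker\chi$ is \'etale of degree $\ell$, so $Y/\ker\chi$ is not rational. If $\chi^2=1$, at least four branch points of $X\to X/G$ have an inertia group of even order, against Lemma \ref{types}. Hence $\chi^2\neq 1$.

Assume $p\geq 5$. As $Y$ has genus $3$, the prime factors of $|H|$ are at most $7$, and $5$ is not one of them if $p\neq 5$. By (A1)--(A3), $\ell-1$ is not divisible by $4$, $3$, $7$ or $p$. This forces $\chi^2=1$.

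Assume $p=3$. The automorphism group of a curve of genus $2$ in characteristic $3$ has order at most $8$, or is $\Z/10\Z$, $S_3\times\Z/2\Z$ or $GL_2(3)$ (see \cite{Ig}, \S8, and \cite{SV}). Since $|H|>8$ and $\chi^2\neq 1$, only two cases remain. In the first one, $H\simeq\Z/10\Z$ and $5\mid\ell-1$, which contradicts (A3). In the second one, $H\simeq SL_2(3)$ and $\ker\chi$ contains the hyperelliptic involution, so that $Y/\ker\chi$ is rational. $\square$
\end{enumerate}

The last lemma of this section makes up for the fact that a congruence modulo $p-1$ says nothing about $N$ when $p=3$.

\begin{lemma}\label{three}
Assume $p=3$. Let $I=P\rtimes C$ be a wild inertia group such that $e_I\mid N+2$, and let $e'$ be the odd part of $e_I$. Then $s_I\geq\frac23\,e'\,|P|$.
\end{lemma}

\pf By Lemmas \ref{local}.1 and \ref{gcd}, every jump is a multiple of $e'$. So $s_I\geq e'(|P|-1)$. $\square$

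\section{Actions with at least three branch points.}

\begin{proposition}\label{tame}
If the cover $X\to X/G$ is tame, then $|G|=8g$ and $X\simeq W_g$.
\end{proposition}

\pf By \eqref{div}, one of the indices is large. As $0<\kappa<1/4$, the indices are $(2,3,m)$ or $(2,4,m)$. Let $C$ be an inertia group of order $m$, let $n$ be its index, and let $K$ be the kernel of the action of $G$ on $G/C$.
\begin{enumerate}
\item \emph{The indices are not $(2,3,m)$.}\\
Otherwise \eqref{div} gives $n\mid 24$, so $K$ has bounded index. The conjugates of $C$ generate $G$ and centralize $K$, so $K$ is central. By Schur's theorem, the derived group of $G$ is bounded. Its index is at most $6$, so $G$ is bounded, which is absurd.

\item \emph{For the indices $(2,4,m)$, we have $n=2$.}\\
Here \eqref{div} gives $n\mid 8c$, and \eqref{RH} gives $m=4+4N/n$. If $n=1$, then $G$ is cyclic and $m\leq 4$. If $n=4$, then $m=N+4$ is divisible by $p$. Both are impossible.

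Assume $n\in\{8,16\}$ and put $l:=[C:K]$. The group $G/K$ has order $nl$ and is a quotient of $\Delta(2,4,l)$. Let $\lambda$ be an odd prime factor of $l$. The number of Sylow $\lambda$-subgroups of $G/K$ divides $n$. It is not $1$, by the definition of $K$. It is not $n$ either, by (G1), since $G$ is generated by $2$-elements. So $\lambda=3$, or $\lambda=7$ and $n=16$.

If $n=8$, then $m=(N+8)/2$ is divisible neither by $3$ nor by $4$, so $l\leq 2$. If $n=16$, then $m=(N+16)/4$ is odd and divisible neither by $7$ nor by $9$, so $l\leq 3$. But $\Delta(2,4,l)$ has order $2$, $8$, $24$ for $l=1,2,3$. In each case this is less than $nl$.

\item \emph{We identify the curve.}\\
We now have $m=4g$ and $|G|=8g$. The double cover $X/C\to X/G$ is branched at the points of indices $2$ and $4$. So $X\to X/C\simeq\p^1$ is cyclic of degree $4g$, with indices $(2,4g,4g)$. By Kummer theory, $X$ is the curve $y^{4g}=x(x-1)^{2g}$. The quotient of $W_g$ by the cyclic group of order $4g$ given in Proposition \ref{lower} has the same indices. Hence $X\simeq W_g$. $\square$
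\end{enumerate}

\begin{proposition}\label{wild3}
Case 2 of Lemma \ref{types} does not occur.
\end{proposition}

\pf Let $I=P\rtimes C$ be a wild inertia group, and write $n,e,s$ for $n_I,e_I,s_I$. By Lemma \ref{sylow}.1, $P$ is a Sylow subgroup of $G$. The number of its conjugates divides $n$.
\begin{enumerate}
\item \emph{The tame indices are not $(2,2)$.}\\
Otherwise $N=n(s-1)$, with $s-1$ odd, so $n=2c<p$. Hence $P$ is normal. The group $G/P$ is a quotient of $\Delta(2,2,e)$, which has order $2e$. So $n=2$, $p=3$ and $s=g$. Now $e\mid g$ and $v_2(g)=1$. Lemma \ref{three} gives $|G|=2e|P|\leq 4e'|P|\leq 6g$, a contradiction.

\item \emph{For the tame indices $(2,3)$, we have $n\mid 24$ and $e\geq 13$.}\\
In this case $p\geq 5$. By \eqref{div}, $\gcd(n,|G|/6)$ divides $4$, so $n\mid 24$. Formula \eqref{RH} reads
\begin{equation}\label{23}
N=n(s-1)+\frac{n\,e\,|P|}{6},\qquad \sigma_I-\frac1{|I|}=\frac{s-1}{e\,|P|}<\frac1{12}.
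\end{equation}
If $e\leq 12$, then $s\leq|P|$. As $s$ is even and at least $|P|-1$, we get $s=|P|-1$, which contradicts (A5).

\item \emph{The prime factors of $e$ are at most $3$.}\\
Let $K$ be the kernel of the action of $G$ on $G/I$. The conjugates of $I$ generate $G$, since the quotient by the group that they generate defines a tame cover with two coprime indices. As $[I,K]\subset K\cap P=O_p(K)$, the cyclic group $K/O_p(K)$ is central in $G/O_p(K)$.

Let $\lambda\geq 5$ divide $e$. If $\lambda$ divided $|K|$, then (G1) would give a cover of degree $\lambda$, tame and with a single branch point. So an element of $C$ of order $\lambda$ acts non-trivially on $G/I$, and $\lambda<n$.

By \eqref{23} and Lemma \ref{local}.2, $\lambda$ divides $N+n$. In view of (A3), this leaves only $\lambda=5$ and $n=6$. Then $p\geq 7$ and $P\subset K$. So $G/K$ is transitive of degree $6$, with a cyclic point stabilizer containing a $5$-cycle. It is then sharply $2$-transitive, which is impossible as $6$ is not a prime power.

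\item \emph{The group $P$ is normal in $G$.}\\
Otherwise the number of its conjugates is a divisor of $24$ greater than $1$ and congruent to $1$ modulo $p$. So it equals $p+1$, with $p\in\{5,7,11,23\}$. In the permutation group induced by $G$ on these conjugates, the image of $P$ has order $p$. The group $C$ acts on this image with an order $t$ dividing $\gcd(e,p-1)$, so $t\leq 6$ by the previous step. By Lemma \ref{local}, $\sigma_I-1/|I|\geq\frac16\cdot\frac35$. This contradicts \eqref{23}.

\item \emph{We exclude the remaining values of $e$.}\\
Assume $3\nmid e$. Then $16\mid e$ and $3\mid n$, and \eqref{23} gives $N\equiv-n\pmod{8n/3}$. For $n=3,6,12,24$, this is incompatible with $N\equiv 12\pmod{16}$.

So $3\mid e$, and then $n\mid 8$ by \eqref{div}. If $n=8$, then $e$ is odd by \eqref{div}, so $9\mid e$. Formula \eqref{23} gives $N\equiv -8\pmod 3$, against (A3). Hence $n\mid 4$.

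The group $H:=G/P$ is a quotient of $\Delta(2,3,e)$, and $Z:=K/P$ is central in $H$. If $n\leq 2$, then $H$ is abelian and $e\leq 6$. If $n=4$, then $H/Z$ is a transitive subgroup of $S_4$ with cyclic stabilizers, generated by two elements of orders dividing $2$ and $3$. So $H/Z\simeq A_4$, $e=3|Z|$, and the inertia groups of orders $2$ and $3$ meet $Z$ trivially.

The cyclic cover $X/P\to X/K$ is thus totally ramified at four points and unramified elsewhere. These points are conjugate under $H$, and $Z$ is central, so the four Kummer exponents are equal. Their sum is $0$ modulo $|Z|$. Hence $|Z|$ divides $4$ and $e\leq 12$, a contradiction. $\square$
\end{enumerate}

\section{Actions with at most two branch points.}

The aim of this section is to exclude case 3 of Lemma \ref{types}. We assume that it holds. Let $I$ be an inertia group containing a Sylow $p$-subgroup $P$ of $G$. Let $J$ be an inertia group above the other branch point, with $J=1$ if there is no other one. Formula \eqref{RH} gives
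\begin{equation}\label{two}
N=n_I(s_I-1)+n_J(s_J-1),\qquad \kappa\geq\sigma_I-\frac1{|I|}-\frac1{|J|}.
\end{equation}
Both $s_I-1$ and $s_J-1$ are odd. By Lemma \ref{local}.2,
\begin{equation}\label{cong}
N\equiv-n_I-n_J\qquad\mbox{modulo $p-1$ and modulo $|G|_{p'}$.}
\end{equation}
Moreover, $N\equiv-4\pmod p$ and $n_Is_I$ is prime to $p$. Therefore
\begin{equation}\label{modp}
p\mid n_J\quad\Longrightarrow\quad n_I\not\equiv 4\pmod p.
\end{equation}

Let $G_0$ be the subgroup generated by the conjugates of $P$. The cover $X/G_0\to X/G$ is tame. So $G/G_0$ is cyclic, say of order $h$, and both $I$ and $J$ map onto it. Put $L:=G_0/O_p(G_0)$, and let $L_I$ and $L_J$ be the images of $I\cap G_0$ and $J\cap G_0$ in $L$. Then $n_I=[L:L_I]$, and $n_J$ is the product of $[L:L_J]$ by a power of $p$.

\begin{lemma}\label{pquot}
If $G$ has a quotient of order $p$, then $n_I$ divides $4c$.
\end{lemma}

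\pf By Lemma \ref{local}, $\sigma_I\geq 1-1/p\geq 2/3$. So $1/|I|+1/|J|>5/12$. By \eqref{div}, one of the groups $I$, $J$ is large, so the other one has order at most $2$. As $|I|\geq p$, we get $|J|\leq 2$, and \eqref{div} concludes. $\square$

\begin{proposition}\label{structure}
If $G$ is solvable, then $L=1$. Otherwise, $L$ is a perfect central extension of $T$ by a $2$-group, and $p$ divides $|T|$.
\end{proposition}

\pf Let $R$ be the solvable radical of $G_0$.
\begin{enumerate}
\item \emph{The only primes which can divide $|R|$ are $2$ and $p$.}\\
Otherwise, by Lemma \ref{sylow}.3, $R$ contains a chief factor $V$ of $G$ of odd prime order $\lambda\neq p$. If $P$ acts non-trivially on $V$, then $\lambda\mid n_I$ by (G3). But $\Aut(V)$ is abelian, so $G$ has a quotient of order $p$, and this contradicts Lemma \ref{pquot}. Thus $G_0$ centralizes $V$. By (G1), $G_0$ has a quotient of order $\lambda$. This is impossible, since $G_0$ is generated by $p$-elements.

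\item \emph{The group $G_0$ centralizes every $2$-chief factor $V$ of $G$ contained in $R$.}\\
Assume that $P$ acts non-trivially on $V$. By Lemma \ref{sylow}.4, $|V|\leq 4c$. So $(p,|V|)$ is $(3,4)$ or $(7,8)$. In both cases $|V|=4c$ and $P$ acts irreducibly.

By (G3), $V$ contributes $4c$ to $n_I$ and at least $2c$ to $n_J$. By \eqref{div}, it contributes exactly $2c$ to $n_J$, and all the other contributions to $n_J$ are odd. The other chief factors therefore have cyclic Sylow $2$-subgroups. So $G$ is solvable, and its other $2$-chief factors have order $2$. By the first step, $n_I=2^a$ and $n_J=2c\,p^j$, for some $a\geq 2$ and $j\geq 0$.

If $p=7$, then \eqref{cong} gives $N\equiv-2^a-1\not\equiv 2\pmod 3$, against (A3).

Let $p=3$. By (G3), the Sylow $3$-subgroup of $J$ fixes a non-zero vector of $V$, so it acts trivially on $V$. Hence $3\mid n_J$, and $a$ is odd by \eqref{modp}. By (G2), $L$ is an extension of $\Z/3\Z$ by a $2$-group. This $2$-group has a cyclic subgroup of index $2$ and an automorphism of order $3$, so it is $(\Z/2\Z)^2$ or the quaternion group of order $8$. Thus $n_I=8$.

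By Lemma \ref{pquot}, $G$ has no quotient of order $3$. So it induces $S_3$ on $V$, and $h$ is even. Then $16$ divides $|G|$, and \eqref{cong} gives $N\equiv-8-2\cdot 3^j\equiv 2$ or $6\pmod{16}$. This contradicts (A2).

\item \emph{If $G$ is not solvable, then $G_0/R\simeq T$.}\\
The group $G_0/R$ is the image of $G_0$ in $\bar G$. It contains $T$, since $G/G_0$ is cyclic. Assume that it is larger. Then $p$ divides $[\bar G:T]$. In the list of Lemma \ref{simple}, this can only come from field automorphisms in case 1, with $Q\geq p^p$. So $G$ has a quotient of order $p$. By Lemma \ref{pquot}, $T$ has a proper subgroup of index at most $8$, which is false for such a $Q$.

\item \emph{Conclusion.}\\
By (G2) and the first two steps, $R/O_p(G_0)$ is a $2$-group contained in the hypercentre of $L$. Recall that $L$ is generated by $p$-elements. If $G$ is solvable, it follows that $L=1$. Otherwise $p$ divides $|T|$ and $L$ is perfect. By Gr\"un's lemma, the hypercentre of a perfect group is its centre. $\square$
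\end{enumerate}

\begin{proposition}\label{psl}
The group $G$ is not solvable, and $T=PSL_2(Q)$ for a power $Q\geq 5$ of $p$.
\end{proposition}

\pf Assume first that $L=1$. Then $n_I=1$ and $n_J$ is a power of $p$. By \eqref{cong}, $p-1$ divides $N+2$, so $p=3$ by Lemma \ref{gcd}. By \eqref{modp}, $n_J=1$. Thus $G=I=J$ and $N+2=2g=s_I+s_J$. This integer is divisible by $e_I=e_J$, and its $2$-adic valuation is $2$. Lemma \ref{three}, applied at both points, gives $|G|\leq 4e'|P|\leq 6g$, a contradiction.

So $G$ is not solvable. Put $T_I:=\bar I\cap T$ and $T_J:=\bar J\cap T$. Each of these groups has a normal Sylow $p$-subgroup with cyclic quotient, and $T_I$ contains a Sylow $p$-subgroup of $T$. Their indices in $T$ divide $n_I$ and $n_J$, so the greatest common divisor of these indices divides $2c$. In particular, every odd prime factor of $|T|$ divides $|T_I|$ or $|T_J|$. We go through the list of Lemma \ref{simple}.
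\begin{enumerate}
\item \emph{$T=J_1$.} No proper subgroup has an order divisible by two of the primes $7$, $11$, $19$. So this case is impossible.

\item \emph{$T=A_7$ or $M_{11}$, and $p=3$.} The normalizer of a non-trivial $3$-subgroup is a $\{2,3\}$-group. So $T_J$ is cyclic, of order divisible by $35$ or $55$. There is no such subgroup.

\item \emph{$T=PSL_2(8)$.} Here $p=7$ and $L=T$. The group $L_I$ has order dividing $14$, so $9\mid n_I$. By \eqref{div}, $L_J$ is then cyclic of order $9$, and $n_J=56\cdot 7^j$. By \eqref{cong}, $N\equiv 1\pmod 3$, against (A3).

\item \emph{$T=PSL_2(q)$, with $q\neq p$ a prime.} Let $\epsilon=\pm 1$ be such that $p\mid q-\epsilon$. The normalizer of a non-trivial $p$-subgroup is dihedral of order $q-\epsilon$. It follows that $T_J$ has order $q$, and that $(q+\epsilon)/2$ divides both indices. So $(q,\epsilon)$ is $(5,-1)$ or $(7,1)$, and $p=3$. Then $c=1$, which leaves only $q=5$. Now $12\mid n_J$ and $n_I\in\{10,20,40\}$. By \eqref{div}, $n_I=10$, which contradicts \eqref{modp}.

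\item \emph{$T=PSL_3(Q)$ or $PSU_3(Q)$.} Let $\lambda\neq 3$ be a prime factor of $Q^2+Q+1$ or of $Q^2-Q+1$, respectively. It divides the order of no proper parabolic subgroup. So it divides $|T_J|$, and $T_J$ has order prime to $p$. Hence $T_J$ is cyclic and lies in a torus of order dividing $Q^2\pm Q+1$. As $T_I$ lies in a Borel subgroup, $Q+1$ divides both indices. But $Q+1>2c$. $\square$
\end{enumerate}

\begin{proposition}\label{wild2}
Case 3 of Lemma \ref{types} does not occur.
\end{proposition}

\pf By Propositions \ref{structure} and \ref{psl}, $L$ is $SL_2(Q)$ or $PSL_2(Q)$. Write $|L|=Q(Q^2-1)/z$, with $z\in\{1,2\}$.
\begin{enumerate}
\item \emph{We compute $n_I$ and $n_J$.}\\
The group $L_I$ lies in a Borel subgroup. So $|L_I|=Q\,e_0$, where $Q-1=z f e_0$ for an integer $f$.

The image of $L_J$ in $T$ either has order dividing $Q(Q-1)/2$, or is cyclic of order dividing $(Q+1)/2$. In the first case, $Q+1$ divides $n_I$ and $n_J$, against \eqref{div}. So $L_J$ is cyclic of an order $w_0$ such that $Q+1=z u w_0$ for an integer $u$. Therefore
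$$n_I=(Q+1)f,\qquad n_J=p^j(Q-1)u\quad\mbox{with } j\geq 1.$$
Both are multiples of $zfu$, so $zfu$ divides $2c$.

\item \emph{We reduce to six values of $Q$.}\\
By \eqref{cong}, $Q-1$ divides $N+2f$, with $f\in\{1,2,4\}$. Lemma \ref{gcd} shows that $p\geq 5$ and $f\neq 1$. If $f=4$, it gives $Q=5$ and $n_I=24$, which contradicts \eqref{modp}. Hence
$$f=2,\qquad zu\mid 2,\qquad Q\in\{5,7,13,17,25,49\}.$$

\item \emph{The cases $Q=13,17,25,49$.}\\
By \eqref{cong}, $N\equiv 2u\,p^j$ modulo $(Q+1)/2$. The table below shows that this contradicts (A3).
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$Q$ & modulus & values of $2u\,p^j$ & value of $N$\\
\hline
$13$ & $7$ & $\pm2,\ \pm4$ & $1$\\
\hline
$17$ & $9$ & $\pm2,\ \pm4$ & $8$\\
\hline
$25$ & $13$ & $\pm2,\ \pm3,\ \pm4,\ \pm6$ & $8$\\
\hline
$49$ & $25$ & $\pm2,\ \pm3,\ \pm4,\ \pm11$ & $9$\\
\hline
\end{tabular}
\end{center}

\item \emph{The case $Q=7$.}\\
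Here $n_I=16$ and $n_J=6u\cdot 7^j$. As $v_2(N)=2$, formula \eqref{two} forces $u=2$. So $L=SL_2(7)$, $e_0=3$ and $w_0=4$. If $h$ is even, then $32$ divides $|G|$. By \eqref{cong}, $N\equiv-16-12\cdot 7^j\equiv\pm4\pmod{32}$, against (A2).

So $h$ is odd, $\bar G=PSL_2(7)$ and $|\bar I|=21$. The group $\bar J$ has a normal subgroup of order $2$ and of odd index. The centralizer of an involution in $\bar G$ is a $2$-group, so $|\bar J|=2$. Formula \eqref{RH} for the quotient cover with group $\bar G$ gives
$$\sigma_{\bar I}-\frac1{21}-\frac12\geq-\frac{2}{168},\qquad\mbox{that is,}\qquad\sigma_{\bar I}\geq\frac{15}{28}.$$
Since $I$ is large and $|J|\geq 4$, we obtain $\kappa\geq\frac{15}{28}-\frac14-o(1)=\frac27-o(1)$, a contradiction.

\item \emph{The case $Q=5$.}\\
Here $n_I=12$ and $n_J=4u\cdot 5^j$. Again $v_2(N)=2$ forces $u=2$. So $L=SL_2(5)$, $e_0=2$ and $w_0=3$. If $4\mid h$, then \eqref{cong} gives $N\equiv-12-8\cdot 5^j\equiv 12\pmod{32}$, against (A2). Hence $4\nmid h$.

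The image of $L_I$ in $T$ has order $5$. So $|\bar I|/5$ divides both $h$ and $4$. Besides, $I$ is large and $|J|\geq 3h$. We apply Lemma \ref{local} and \eqref{two}. If $h$ is odd, then $\kappa\geq\frac45-\frac13-o(1)$. If $h$ is even and $h\geq 6$, then $\kappa\geq\frac25-\frac1{18}-o(1)$.

Finally, let $h=2$. Then $e_I=4$, and $|P|=|G|/48$ is large. By Lemma \ref{local}.4, $I^v=P$ for $0<v\leq 1/4$, and $\bar I^v\neq 1$ for $0<v\leq 1/2$. Hence $\sigma_I\geq\frac14+\frac14\cdot\frac45-o(1)$, and
$$\kappa\geq\frac9{20}-\frac16-o(1)=\frac{17}{60}-o(1).$$
In all three cases $\kappa>1/4$, a contradiction. $\square$
\end{enumerate}

\section{The sharp lower bound.}

\begin{theorem}\label{main}
Let $p$ be an odd prime.
\begin{enumerate}
\item For all $g\geq 2$, we have $\mu(g,p)\geq 8g$.
\item Let $g$ be admissible and sufficiently large. Then $y^2=x(x^{2g}-1)$ is the only curve of genus $g$ over $k$ with more than $8(g-1)$ automorphisms, and it has exactly $8g$ of them.
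\item For large $x$, the number of genera $g\leq x$ such that $\mu(g,p)=8g$ is $\gg_p x/(\log x)^4$.
\end{enumerate}
\end{theorem}

\pf The first point is Proposition \ref{lower}. An admissible $g$ is congruent to $-1$ modulo $p$, so $W_g$ has genus $g$ and at least $8g$ automorphisms. The second point now follows from Lemma \ref{types} and Propositions \ref{tame}, \ref{wild3} and \ref{wild2}. Together with Proposition \ref{sieve}, it implies the third one. $\square$

\begin{corollary}
Let $p$ be an odd prime.
\begin{enumerate}
\item There is exactly one polynomial $M_p$ such that $\mu(g,p)\geq M_p(g)$ for all $g\geq 2$, with equality for infinitely many $g$. It is $M_p(g)=8g$, and it is the same for all odd $p$.
\item There are infinitely many $g$ such that $\mu(g,p)<\mu(g,0)$.
\end{enumerate}
\end{corollary}

\pf The polynomial $8g$ has the required property by Theorem \ref{main}. The difference of two such polynomials takes non-negative values and non-positive values at arbitrarily large integers, so it is zero. The second point follows from $\mu(g,0)\geq 8(g+1)$. $\square$

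\end{document}
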